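# Local Goodness-of-Fit Testing under Differential Privacy: Minimax Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how far, in total variation, a distribution must be from a known distribution $p_0$ for an $(\varepsilon,\delta)$-differentially private test to detect the difference from $n$ observations with error probability $\eta$. Privacy is meant in the central model, where sharp rates were known in the worst case over $p_0$. We determine the separation radius of every $p_0$, up to constants and simultaneously in $n,\varepsilon,\delta$ and $\eta$. The result covers distributions on a countable set, and $\alpha$-Hölder densities on $\mathbb R^d$ for all $\alpha>0$. A cut-off that depends on the privacy level divides the domain into a bulk and a tail. The tail contributes its mass and the bulk contributes three explicit integrals. In the discrete case these are the quasi-norms of $p_0$ of orders $2/3$, $1/2$ and $0$. The first is the functional of Valiant and Valiant, and the other two are the price of privacy. The same formula gives the local rate when an adversary may replace some of the observations.

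## 1. Introduction

A curator holds $n$ independent observations with unknown density $p$ and must announce whether they agree with a known density $p_0$. The hypotheses are
$$H_0:\ p=p_0\qquad\text{vs}\qquad H_1(\rho):\ p\in\mathcal P,\quad \|p-p_0\|_1\ge\rho,\tag{1}$$
and the announcement must be differentially private [16]. The class $\mathcal P$ is either the set of all distributions on a countable set or a Hölder class on $\mathbb R^d$. We look for the smallest $\rho$ that makes (1) solvable, as a function of $p_0$.

Without privacy, this local question has been studied in depth. Valiant and Valiant [21] showed that the discrete problem is governed by a truncated $2/3$-quasi-norm of $p_0$. Balakrishnan and Wasserman [6] extended this to densities. Chhor and Carpentier [11, 12] obtained matching bounds by computing a cut-off from $p_0$. Above the cut-off, their test uses a resolution and weights that vary with the level of $p_0$. Below it, the rate depends only on the total mass.

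With privacy, the theory is a worst-case one. After [8, 2], Acharya, Sun and Zhang [1] proved that the hardest null on $k$ points requires
$$n\asymp\frac{\sqrt k}{\rho^2}+\frac{k^{1/3}}{\rho^{4/3}\varepsilon^{2/3}}+\frac{\sqrt k}{\rho\sqrt\varepsilon}+\frac1{\rho\varepsilon}\tag{2}$$
observations at constant error probability. Kim [18] recently found the worst-case rate for two-sample testing of smooth densities on the unit cube, and Lee, Kim and Park [19] treated Wasserstein separation. Instance-by-instance results exist for two simple hypotheses [10], and in the different model of local privacy [7, 14]. To our knowledge, no matching bounds for (1) were known in the central model for a general $p_0$.

We settle this problem by adapting the cut-off method of [11].

1. **Matching bounds for every null.** Theorem 1 gives the radius as an explicit function of $p_0$. It has no logarithmic gap and no condition on $n$. For densities, we assume only that $p_0$ is Hölder. It may vanish, and it may have heavy tails.
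2. **All privacy and confidence levels.** Privacy enters through a single number $D(\varepsilon,\delta,\eta)$, and the constants do not depend on these parameters. This refines (2) even for the uniform null.
3. **Effect of the tails.** For compactly supported nulls, a range of vanishing $\varepsilon$ leaves the rate unchanged. For sufficiently heavy tails, there is no such range.
4. **Contamination and adaptation.** The same theorem gives the local rate under adversarial contamination. Adapting to several smoothness classes requires no increase of $D$.

Section 2 sets up the problem and Section 3 states the main theorem. Sections 4 and 5 treat the bulk and the tail. Section 6 contains consequences, examples and comparisons. Proofs are in the appendices.

## 2. Problem Statement

### 2.1 The two models

**Multinomial model.** The domain $\Omega$ is $\{1,\dots,k\}$ with $k\ge2$, or $\{1,2,\dots\}$, with the counting measure. The class $\mathcal P$ contains all distributions on $\Omega$. We order the points so that $p_0(1)\ge p_0(2)\ge\cdots$, and write $p_0^-$ for $p_0$ with its first entry replaced by $0$. We set $\gamma=0$ and $L=1$.

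**Hölder model.** The domain is $\Omega=\mathbb R^d$ with the Lebesgue measure. For $\alpha,L>0$, let $H(\alpha,L)$ be the set of functions $f$ that are $\lceil\alpha\rceil-1$ times differentiable and satisfy
$$|f(y)-P_xf(y)|\le L\|y-x\|^\alpha\qquad\text{for all }x,y,$$
where $P_xf$ is the Taylor polynomial of degree $\lceil\alpha\rceil-1$ at $x$. The null $p_0$ is a density in $H(\alpha,L)$, and $\mathcal P$ is the set of densities in $H(\alpha,2L)$. As in [6, 11], the larger constant leaves room to perturb $p_0$. We set $p_0^-=p_0$ and $\gamma=d/\alpha$.

### 2.2 Minimax testing framework

A test is a measurable function $\psi:\Omega^n\to[0,1]$, the probability of rejecting $H_0$. Let $d_H$ be the Hamming distance on $\Omega^n$, and let $\varepsilon>0$ and $\delta\in[0,1]$. The test is $(\varepsilon,\delta)$-*private* if, whenever $d_H(x,x')=1$,
$$\psi(x)\le e^\varepsilon\psi(x')+\delta\qquad\text{and}\qquad1-\psi(x)\le e^\varepsilon(1-\psi(x'))+\delta.\tag{3}$$
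Its risk at separation $\rho$ is
$$\mathbb E_{p_0}\psi+\sup\big\{\mathbb E_p(1-\psi):\ p\in\mathcal P,\ \|p-p_0\|_1\ge\rho\big\},$$
where an empty supremum is $0$.

**Definition 1.** For $\eta\in(0,1/8]$, the *private separation radius* $\rho^*$ is the infimum of the $\rho>0$ for which some $(\varepsilon,\delta)$-private test has risk at most $\eta$.

The alternative is empty for $\rho>2$, so $\rho^*\le2$.

### 2.3 Notation

We write $p[E]=\int_Ep$, $a\wedge b=\min(a,b)$ and $a\vee b=\max(a,b)$. **Constants, including those hidden in $\lesssim$ and $\asymp$, are absolute in the multinomial model and depend only on $\alpha,d$ in the Hölder model.** A statistic is *Lipschitz* if changing one observation changes it by at most $1$.

## 3. Results

Set
$$\ell=\log\frac1\eta,\qquad \kappa=\frac{\delta}{e^\varepsilon-1},\qquad D=\frac1\varepsilon\log\Big(1+\frac1{\eta+\kappa}\Big).\tag{4}$$
Roughly, $D$ is the number of observations that must change before a private test can pass from confident acceptance to confident rejection. For $\delta=0$ we have $D\asymp\ell/\varepsilon$. For fixed $\eta$ and $\varepsilon\le1$, $D$ is of order $1/(\varepsilon+\delta)$.

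### 3.1 Splitting the domain into bulk and tail

For $u>0$, let $\mathcal B(u)=\{p_0^-\ge u\}$ and $\mathcal T(u)=\{p_0^-<u\}$. For $j\in\{0,1,2\}$, define
$$r_j=\frac j{j+1+\gamma},\qquad I_j(u)=\int_{\mathcal B(u)}p_0^{\,r_j},\qquad M_j(u)=u^{1-r_j}I_j(u)+p_0^-[\mathcal T(u)].$$
Let $m(u)=u(u/L)^\gamma$, which is the order of the mass of a Hölder bump of height $u$. Let
$$\beta_0(x)=\frac D{n^2x},\qquad\beta_1(x)=\frac D{n^{3/2}\sqrt x},\qquad\beta_2(x)=\frac\ell{n^2x}.$$

Suppose $p_0^-\ne0$. Since $M_j(u)=\int p_0^-\wedge u^{1-r_j}(p_0^-)^{r_j}$, the function $M_j$ is continuous, positive, nondecreasing and at most $1$. The function $\beta_j\circ m$ decreases continuously from $\infty$ to $0$. Hence there is a unique $u_j$ such that
$$M_j(u_j)=\beta_j(m(u_j))=:\rho_j.\tag{5}$$
If $p_0^-=0$, we set $\rho_j=0$ and $u_j=1$. Our cut-off is
$$u_B=u_0\vee u_1\vee u_2.$$
Finally, define
$$\rho_{bulk}(u)=\Big(\frac{\ell L^\gamma I_2(u)^{3+\gamma}}{n^2}\Big)^{\frac1{4+\gamma}}+\Big(\frac{D^2L^\gamma I_1(u)^{2+\gamma}}{n^3}\Big)^{\frac1{4+\gamma}}+\Big(\frac{DL^\gamma I_0(u)^{1+\gamma}}{n^2}\Big)^{\frac1{2+\gamma}},$$
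$$\rho_{tail}(u)=p_0^-[\mathcal T(u)],\qquad\qquad\rho_r=\sqrt{\frac{\ell\,\|p_0^-\|_1}n}+\frac{\ell+D}n.$$

**Theorem 1.** *In both models, for every $p_0$ and all $n\ge1$, $\varepsilon>0$, $\delta\in[0,1]$ and $\eta\in(0,1/8]$,*
$$\rho^*\ \asymp\ 1\wedge\big(\rho_{bulk}(u_B)+\rho_{tail}(u_B)+\rho_r\big)\ \asymp\ 1\wedge\inf_{u>0}\big(\rho_{bulk}(u)+\rho_{tail}(u)+\rho_r\big).\tag{6}$$
*In the multinomial model, this is equivalent to $\rho^*\asymp1\wedge(\inf_{J\in\Omega}\Phi_J+\rho_r)$, where*
$$\Phi_J=\frac{\ell^{1/4}}{\sqrt n}\Big(\sum_{i=2}^Jp_0(i)^{2/3}\Big)^{3/4}+\frac{\sqrt D}{n^{3/4}}\Big(\sum_{i=2}^Jp_0(i)^{1/2}\Big)^{1/2}+\frac{\sqrt{D(J-1)}}n+\sum_{i>J}p_0(i).$$

The proofs work with $\rho_{\max}=\rho_0\vee\rho_1\vee\rho_2$. The following lemma, proved in Appendix A, links it to (6).

**Lemma 1.** *For all $u>0$ we have $\rho_{\max}\le\rho_{bulk}(u)+\rho_{tail}(u)$. In the multinomial model, $\rho_{\max}\le\Phi_J$ for all $J$. Conversely, $\rho_{bulk}(u_B)\le3\rho_{\max}$ and $\rho_{tail}(u_B)\le\rho_{\max}$.*

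### 3.2 Partitioning the domain

Define
$$A_j(y)=y\wedge u_j^{1-r_j}y^{r_j},\qquad A_*=A_0\vee A_1\vee A_2.$$
Where $p_0=y$, the test tolerates discrepancies of height $A_*(y)$. In the Hölder model it therefore uses cubes whose side $h$ satisfies $Lh^\alpha\asymp A_*(y)$. By direct computation,
$$\int A_j(p_0^-)=\rho_j,\qquad L^{-\gamma}A_j(y)^{j+1+\gamma}y^{-j}=m(y\wedge u_j)\quad(y>0).\tag{7}$$

**Lemma 2.** *Let $\bar\rho=C(\rho_{\max}+\rho_r)$ for a large enough constant $C\ge1$. There are countably many disjoint cells $E_i\subset\Omega$, with null masses $q_i=p_0[E_i]$, and numbers $a_i\ge0$, such that:*

*(a) $\sum_ia_i\le\bar\rho$ and $\sum_iq_i\le\|p_0^-\|_1$;*

*(b) if $a_i<q_i$, then $a_i>0$ and $\beta_j(a_i^{j+1}/q_i^j)\le\bar\rho$ for $j=0,1,2$;*

*(c) every $p\in\mathcal P$ satisfies $\|p-p_0\|_1\le2\sum_i|p[E_i]-q_i|+\bar\rho$.*

The proof is in Appendix B. We call $E_i$ a *bulk cell* if $a_i<q_i$ and a *tail cell* otherwise. By (a), and (b) with $j=0$, there are finitely many bulk cells. We write $R=n\bar\rho$, so that $R\ge\ell+D$.

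## 4. Bulk regime

### 4.1 Bulk upper bound

One observation can change a quadratic statistic by a large amount, so such a statistic cannot be released with little noise. We replace the square by a hinge, corrected so that its expectation vanishes to second order at the null.

Let $Z_\mu$ denote a Poisson variable with mean $\mu$. For $\lambda>0$, set $F_\lambda(\mu)=\mathbb E(Z_\mu-\lceil\lambda\rceil)_+$ and
$$f_\lambda(z)=(z-\lceil\lambda\rceil)_+-F_\lambda(\lambda)-F_\lambda'(\lambda)(z-\lambda).$$
For small $\lambda$ the hinge counts repeated observations. For large $\lambda$, the function $f_\lambda$ is close to a centred multiple of $|z-\lambda|$.

Draw $\tilde n\sim\mathrm{Poi}(n/2)$ independently of the data. Let $N_i$ be the number of observations in $E_i$ among the first $\tilde n\wedge n$. With $\lambda_i=nq_i/2$, define
$$T_{bulk}=\sum_{i\text{ bulk}}w_if_{\lambda_i}(N_i),\qquad w_i=1\vee\frac{\sqrt{1\vee\lambda_i}}{na_i},\qquad S_{bulk}=\frac D{2R}\,(T_{bulk}-C'R),$$
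where $C'$ is an absolute constant fixed in Appendix C. If $n<18\ell$, we set $S_{bulk}=-2D$ instead.

The conditions $j=0,1$ in Lemma 2(b) bound the weights, which is what privacy requires. The condition $j=2$ bounds the variance.

**Proposition 1.** *For each value of $\tilde n$, the statistic $S_{bulk}$ is Lipschitz. It satisfies $\mathbb P_{p_0}(S_{bulk}>-2D)\le\eta/8$. There is an absolute constant $C_b$ such that $\mathbb P_p(S_{bulk}<2D)\le\eta/8$ whenever $\sum_{i\text{ bulk}}|p[E_i]-q_i|\ge C_b\bar\rho$.*

### 4.2 Bulk lower bound

The prior adds to $p_0$ disjoint perturbations with independent random signs. It can escape detection in two ways. Its likelihood ratio may have a small second moment, or its samples may be coupled with null samples so that only a small fraction of $D$ observations differ on average.

Consider a perturbation of $L_1$ norm $a$ on a cell of null mass $q$. Up to constants, it adds at most $n^2a^4/q^2$ to the logarithm of the second moment. It adds at most
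$$\frac{n^{3/2}a^2}{\sqrt q}\wedge n^2a^2$$
to the expected Hamming distance. The heights $A_2$, $A_1$ and $A_0$ make these three costs, respectively, proportional to $a$ above the corresponding cut-off. Equation (5) then keeps the total cost within the budget $\ell$ or $D$.

**Proposition 2.** *For $j=0,1,2$ we have $\rho^*\gtrsim\rho_j$. In particular, $\rho^*\gtrsim\rho_{bulk}(u_B)$.*

The proof is in Appendix E.

## 5. Tail regime

### 5.1 Tail upper bound

The tail cells have total null mass at most $\bar\rho$, so a much larger discrepancy on them must be an excess of mass. Let $N_{tail}$ be the number of the $n$ observations that fall in tail cells, and set $S_{tail}=N_{tail}-6R$.

**Proposition 3.** *The statistic $S_{tail}$ is Lipschitz and $\mathbb P_{p_0}(S_{tail}>-2D)\le\eta/8$. If $\sum_{i\text{ tail}}|p[E_i]-q_i|\ge21\bar\rho$, then $\mathbb P_p(S_{tail}<2D)\le\eta/8$.*

We combine the two statistics before adding noise. Let $G$ be the distribution function of the truncated Laplace law [17]:
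$$G(s)=\big((\tfrac12+\kappa)e^{\varepsilon s}-\kappa\big)_+\quad(s\le0),\qquad G(s)=1-G(-s)\quad(s\ge0).$$
Our test rejects with probability $G(S)$, where $S=S_{bulk}\vee S_{tail}$.

**Lemma 3.** *If $S$ is Lipschitz for each value of $\tilde n$, then $\psi^*=\mathbb E_{\tilde n}G(S)$ is $(\varepsilon,\delta)$-private. Moreover, $G(-2D)=1-G(2D)\le\eta/4$.*

Proposition 3 and Lemma 3 are proved in Appendix D.

### 5.2 Tail lower bound

Below $u_j$ we have $A_j(y)=y$, so the priors of Section 4.2 already move a constant fraction of the tail mass. Indeed, Proposition 2 and Lemma 1 give $\rho^*\gtrsim\rho_{tail}(u_B)$. The remainder term comes from two-point arguments, given in Appendix E.

**Proposition 4.** *We have $\rho^*\gtrsim1\wedge\rho_r$.*

**Proof of Theorem 1.** A maximum of Lipschitz statistics is Lipschitz, so $\psi^*$ is private. Under $H_0$, we have $S\le-2D$ with probability at least $1-\eta/4$. The type I error is therefore at most $\eta/2$.

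Let $p\in\mathcal P$ satisfy $\|p-p_0\|_1\ge(2C_b+43)\bar\rho$. By Lemma 2(c), the separation condition of Proposition 1 or of Proposition 3 holds. Then $S\ge2D$ with probability at least $1-\eta/8$, and the type II error is at most $\eta/2$.

Since also $\rho^*\le2$, we get $\rho^*\lesssim1\wedge(\rho_{\max}+\rho_r)$. Propositions 2 and 4 give the reverse bound. Lemma 1 turns this into the stated formulas. $\square$

## 6. Discussion

### 6.1 Discussion of the results

Propositions 1 and 3 hold for any $D>0$, whether or not it comes from (4). This has two consequences, proved in Appendix F.

**Corollary 1 (contamination).** *Let $D\ge1$ be an integer and drop the privacy constraint. Suppose that, under both hypotheses, an adversary sees the sample and replaces up to $D$ observations. With errors taken in the worst case over adversaries, the minimax separation radius is given by (6) with this value of $D$.*

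**Corollary 2 (adaptation).** *Suppose $p_0\in H(\alpha_k,L_k)$ for $k=1,\dots,M$. Let $\rho^{(k)}$ be the rate (6) for $(\alpha_k,L_k)$, with $\ell$ replaced by $\ell+\log M$ and $D$ unchanged. There is a single $(\varepsilon,\delta)$-private test with type I error at most $\eta/2$, whose type II error is at most $\eta/2$ at every density $p\in H(\alpha_k,2L_k)$ with $\|p-p_0\|_1\ge C(\alpha_k,d)\rho^{(k)}$, for every $k$.*

We treat only total variation. The $L_t$ distances with $t>1$, which [11] studies without privacy, are not covered.

### 6.2 Examples

**Example 1 (uniform null on $k$ points).** For $\rho$ below an absolute constant, the required sample size is
$$n\asymp\frac{\sqrt{k\ell}+\ell}{\rho^2}+\frac{k^{1/3}D^{2/3}}{\rho^{4/3}}+\frac{\sqrt{kD}+D}{\rho}.$$
This contains (2) and the non-private high-confidence rate of [13]. Under pure privacy, repeating a constant-error test multiplies every term of (2) by $\ell$. The optimal factors on the three terms involving $k$ are only $\ell^{1/2}$, $\ell^{2/3}$ and $\ell^{1/2}$.

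In the remaining examples, $p_0$ and $L$ are fixed and constants may depend on them.

**Example 2 (compact support).** If the density $p_0$ has compact support, then
$$\rho^*\asymp1\wedge\bigg[\Big(\frac\ell{n^2}\Big)^{\frac\alpha{4\alpha+d}}+\Big(\frac{D^2}{n^3}\Big)^{\frac\alpha{4\alpha+d}}+\Big(\frac D{n^2}\Big)^{\frac\alpha{2\alpha+d}}+\sqrt{\frac\ell n}+\frac Dn\bigg].$$
For fixed $\eta$ and $d\le4\alpha$, privacy leaves the rate unchanged exactly when $D\lesssim\sqrt n$.

**Example 3 (Gaussian null).** For $n\ge2$ and $1\le D\le n$, the same formula holds with the third term multiplied by $(\log n)^{\frac{d(\alpha+d)}{2(2\alpha+d)}}$. For fixed $\eta$, this term dominates when $d>4\alpha$ and $n^{4\alpha/(4\alpha+d)}\le D\le n^{1-2\alpha/d}$. In that range the Gaussian null is strictly harder than a compactly supported one, although their non-private rates agree.

**Example 4 (polynomial tails).** Let $p_0(x)\asymp(1+\|x\|)^{-d-\nu}$ with $\nu>0$, and put $\zeta=\nu/(d+\nu)$. In the multinomial model, let $p_0(i)\asymp i^{-1-\nu}$ and put $\zeta=\nu/(1+\nu)$. Assume $\zeta\notin\{1-r_1,1-r_2\}$ and set $\zeta_j=\zeta\wedge(1-r_j)$. Then
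$$\rho^*\asymp1\wedge\bigg[\Big(\frac\ell{n^2}\Big)^{\frac{\zeta_2}{\zeta_2+1+\gamma}}+\Big(\frac{D^2}{n^3}\Big)^{\frac{\zeta_1}{2\zeta_1+1+\gamma}}+\Big(\frac D{n^2}\Big)^{\frac\zeta{\zeta+1+\gamma}}+\sqrt{\frac\ell n}+\frac Dn\bigg].$$
If $\zeta<1-r_2$, the first and third exponents coincide. For $\delta=0$ and fixed $\eta$, every sequence $\varepsilon_n\to0$ then slows the rate.

### 6.3 Comparison with prior work

**Local testing.** For fixed $\eta$, the first term of $\rho_{bulk}$ has the form of the bulk term in [6, 11, 21]. The cut-off, the level-dependent resolution and the reweighting follow [11], whose partition builds on [6]. The new feature is that statistical error and privacy call for three different height profiles, and that one statistic built on their maximum meets all three constraints.

For $\alpha>1$ we use the fact, exploited in [3], that histograms suffice for testing at any smoothness. The exponents $2/3$, $1/2$ and $0$ also occur, up to logarithmic factors, in the instance-dependent bounds of [9] for non-private tolerant testing.

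**Private testing.** Couplings as a lower-bound tool for private testing come from [1], which obtains the two coupling costs of Section 4.2 for the uniform null. Related arguments for smooth densities appear in [18]. Our Lemma 8 handles arbitrary disjoint perturbations by a sequential coupling in the style of Marton [20].

The test of [1] privatizes the unweighted absolute-deviation statistic of [13] after a reduction to the uniform null, and so targets the worst case. Truncated noise for private tests appears in [5]. The link between privacy and robustness behind Corollary 1 is well known [15, 4].

## Appendix A. Relations between the cut-offs

**Proof of Lemma 1.** The case $p_0^-=0$ is trivial. Otherwise, set
$$(\theta_0,\theta_1,\theta_2)=\Big(\frac{DL^\gamma}{n^2},\frac{DL^{\gamma/2}}{n^{3/2}},\frac{\ell L^\gamma}{n^2}\Big),\qquad(k_0,k_1,k_2)=\Big(1+\gamma,\ 1+\frac\gamma2,\ 3+\gamma\Big),$$
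and $z_j=u_j^{1-r_j}$. By (5), $\rho_j=\theta_jz_j^{-k_j}$.

Let $B$ be a set $\mathcal B(u)$ or, in the multinomial model, a set $\{2,\dots,J\}$. Put $I_j=\int_Bp_0^{r_j}$, with $0^0=1$, and $V_j=(\theta_jI_j^{k_j})^{1/(1+k_j)}$. The $V_j$ are the three bulk terms of $\rho_{bulk}(u)$ or $\Phi_J$, and
$$z_jI_j=V_j\,(V_j/\rho_j)^{1/k_j}.\tag{8}$$

By (7), $\rho_j\le z_jI_j+p_0^-[B^c]$. Either $\rho_j\le V_j$, or (8) gives $z_jI_j\le V_j$. In both cases $\rho_j\le V_j+p_0^-[B^c]$, which proves the first two claims.

Now take $B=\mathcal B(u_B)$, which is contained in $\mathcal B(u_j)$. Then $z_jI_j\le M_j(u_j)=\rho_j$, so $V_j\le\rho_j$ by (8). For the index $j$ with $u_j=u_B$, we also have $\rho_{tail}(u_B)\le M_j(u_j)=\rho_j$. $\square$

## Appendix B. Partitioning

Call $A:[0,\infty)\to[0,\infty)$ a *profile* if $A$ is nondecreasing, $A(y)/y$ is nonincreasing, and $0<A(y)\le y$ for $y>0$. The functions $A_j$, $A_*$ and $y\mapsto y$ are profiles.

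Consider the Hölder model. For a cube $Q$, let $h_Q$ be its side and $y_Q$ the mean of $p_0$ on $Q$. We use two facts.

First, if $f\in H(\alpha,L')$, its Taylor polynomial $P$ at the centre of $Q$ satisfies
$$|f-P|\le d^{\alpha/2}L'h_Q^\alpha\quad\text{on }Q.\tag{9}$$

Second, by equivalence of norms and scaling, every polynomial $P$ of degree less than $\alpha$ satisfies $h_Q\sup_Q\|\nabla P\|\lesssim|Q|^{-1}\int_Q|P|$. We can thus fix an integer $K=K(\alpha,d)$ such that, when $Q$ is cut into $K^d$ equal *subcubes* $Q'$, each of them satisfies
$$\sup_{Q'}P-\inf_{Q'}P\le\frac1{8|Q|}\int_Q|P|.\tag{10}$$

**Lemma 4.** *Let $A$ be a profile. There are disjoint dyadic cubes $Q$ covering $\{p_0>0\}$ with the following properties, where $a_Q=|Q|A(y_Q)$ and $q_Q=p_0[Q]$.*

*(i) $Lh_Q^\alpha\asymp A(y_Q)$. Consequently, $a_Q^{j+1}/q_Q^j\asymp L^{-\gamma}A(y_Q)^{j+1+\gamma}y_Q^{-j}$ for $j=0,1,2$.*

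*(ii) Each $Q$ has a subcube on which $p_0\ge y_Q/2$.*

*(iii) $\sum_Qa_Q\asymp\int A(p_0)$.*

*Proof.* Let $c_*=d^{-\alpha/2}/8$. Call a half-open dyadic cube *admissible* if $Lh_Q^\alpha\le c_*A(y_Q)$. Since $A(y_Q)\le y_Q\le h_Q^{-d}$, admissible cubes have bounded side. By continuity, each point of $\{p_0>0\}$ lies in an admissible cube. We take the maximal admissible cubes.

(i) The parent of $Q$ is not admissible, and the mean of $p_0$ on it is at least $2^{-d}y_Q$. Hence
$$2^\alpha Lh_Q^\alpha>c_*A(2^{-d}y_Q)\ge c_*2^{-d}A(y_Q).$$
Together with admissibility, this gives the first claim. The second follows from $|Q|\asymp(A(y_Q)/L)^\gamma$.

(ii) By (9), the Taylor polynomial $P$ of $p_0$ satisfies $|p_0-P|\le y_Q/8$ on $Q$. So the mean of $|P|$ on $Q$ is at most $9y_Q/8$. Choose a subcube containing a point where $p_0\ge y_Q$. By (10), $p_0\ge(1-\frac28-\frac9{64})y_Q\ge y_Q/2$ on it.

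(iii) By (ii), $\int_QA(p_0)\ge K^{-d}a_Q/2$. Since $A(y)\le A(y_Q)(1+y/y_Q)$ for all $y$, we also have $\int_QA(p_0)\le2a_Q$. Sum over $Q$. $\square$

**Proof of Lemma 2.** By (7), $\int A_*(p_0^-)\le3\rho_{\max}$. If $A_*(y)<y$, then $y>u_B$, and (7) gives
$$L^{-\gamma}A_*(y)^{j+1+\gamma}y^{-j}\ge m(u_j),\qquad j=0,1,2.\tag{11}$$

*Multinomial model.* Take $E_i=\{i\}$ for $i\ge2$, and $a_i=A_*(q_i)$. Then (a) is clear, and (b) follows from (11) and (5). Property (c) holds because $|p(1)-p_0(1)|\le\sum_{i\ge2}|p(i)-p_0(i)|$.

*Hölder model.* Apply Lemma 4 to $A_*$. The cells are all the subcubes of all the cubes $Q$, and a subcube of $Q$ is given $a_i=a_Q$. One more cell is the complement of $\bigcup Q$. There $p_0=0$, and we set $a_i=0$.

Property (a) follows from Lemma 4(iii). If a subcube of $Q$ has $a_i<q_i$, then $A_*(y_Q)<y_Q$. By Lemma 4(i) and (11),
$$a_i^{j+1}/q_i^j\ge a_Q^{j+1}/q_Q^j\gtrsim m(u_j),$$
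and (b) follows from (5).

For (c), let $f=p-p_0\in H(\alpha,3L)$, and let $P$ be its Taylor polynomial at the centre of $Q$. By (10),
$$\int_Q|P|\le\sum_{Q'}\Big|\int_{Q'}P\Big|+\frac18\int_Q|P|.$$
Together with (9), this gives
$$\int_Q|f|\le2\sum_{Q'}\Big|\int_{Q'}f\Big|+9d^{\alpha/2}Lh_Q^{\alpha+d}\le2\sum_{Q'}\Big|\int_{Q'}f\Big|+2a_Q.$$
On the remaining cell, $f=p\ge0$. Summing proves (c). $\square$

## Appendix C. Upper bound in the bulk regime

**Lemma 5.** *Let $\lambda>0$, $\mu\ge0$, $s=\sqrt{1\vee\lambda}$, $x=|\mu-\lambda|$ and $g=\mathbb Ef_\lambda(Z_\mu)$. There are absolute constants $c_0>0$ and $C_0\ge1$ such that:*

*(i) $|f_\lambda(z+1)-f_\lambda(z)|\le1$ for all integers $z\ge0$;*

*(ii) $g\ge c_0\,(x\wedge x^2/s)$, and $g=0$ if $\mu=\lambda$;*

*(iii) $\log\mathbb Ee^{t(f_\lambda(Z_\mu)-g)}\le C_0t^2(\lambda^2/s^2+g)$ for $|t|\le1$.*

*Proof.* We drop the index $\lambda$. We have $F'(v)=\mathbb P(Z_v\ge\lceil\lambda\rceil)$ and $F''(v)=\mathbb P(Z_v=\lceil\lambda\rceil-1)$. Since $F'\in[0,1]$, (i) holds.

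(ii) By Taylor's formula, $g=F(\mu)-F(\lambda)-F'(\lambda)(\mu-\lambda)$ is the integral of $|\mu-v|F''(v)$ over the interval between $\lambda$ and $\mu$. We claim that
$$F''(v)\ge e^{-11/2}/s\qquad\text{for }v\ge0,\ |v-\lambda|\le s/2.$$
If $\lambda\le1$, then $F''(v)=e^{-v}\ge e^{-3/2}$. If $\lambda>1$, put $k=\lceil\lambda\rceil-1\in[1,\lambda)$. Then $v\ge\lambda/2$ and $|v-k|\le3s/2$, so
$$k\log(k/v)-k+v\le(k-v)^2/v\le9/2.$$
The claim follows from $k!\le e\sqrt k\,(k/e)^k$.

Now restrict the integral to the points within $(x\wedge s)/2$ of $\lambda$. There $|\mu-v|\ge x/2$, which gives (ii) with $c_0=e^{-11/2}/4$.

(iii) Let $Z,Z'$ be independent copies of $Z_\mu$. By Jensen's inequality and symmetry, the expectation in (iii) is at most $\mathbb E\cosh\big(t(f(Z)-f(Z'))\big)$. By (i), this is at most
$$\mathbb E\cosh(t(Z-Z'))=e^{2\mu(\cosh t-1)}\le e^{2\mu t^2}.$$

When $\lambda\vee\mu\le1$ we need a better bound. In that case $|f(z)-f(0)|\le b(z):=\lambda z+(z-1)_+$. Using (i) and $\cosh y\le1+y^2e^{|y|}$, we get
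$$\mathbb E\cosh\big(t(f(Z)-f(Z'))\big)\le1+4t^2\,\mathbb E[b(Z)^2e^Z]\,\mathbb Ee^{Z'}\le1+Ct^2(\lambda^2+\mu^2).$$

In all cases, the left side of (iii) is therefore $\lesssim t^2W(\lambda\vee\mu)$, where $W(y)=y\wedge y^2$. If $\mu\le2\lambda$, then $W(\lambda\vee\mu)\le4W(\lambda)=4\lambda^2/s^2$.

If $\mu>2\lambda$, then $x>\lambda$ and $\mu<2x$. In this case $W(x)=x\wedge x^2/s$, because either $s=1$ or $x>s>1$. Hence $W(\mu)\le4W(x)\le4g/c_0$. $\square$

**Proof of Proposition 1.** If $n<18\ell$, then $\bar\rho>1/18$, and no $p$ meets the separation condition once $C_b\ge36$. Assume from now on that $n\ge18\ell$. All sums run over bulk cells, and $s_i=\sqrt{1\vee\lambda_i}$.

*Weights.* The three conditions of Lemma 2(b) read
$$\frac1{na_i}\le\frac RD,\qquad\frac{\sqrt{nq_i}}{na_i}\le\frac RD,\qquad\frac{q_i^2}{a_i^2}\cdot\frac1{na_i}\le\frac R\ell.\tag{12}$$
Since $q_i>a_i$, the third condition also gives $1/(na_i)\le R/\ell$ and $nq_i/(na_i)^2\le R/\ell\le(R/\ell)^2$. Recalling that $R\ge\ell+D$, we obtain
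$$w_i\le\frac R{D\vee\ell}.\tag{13}$$
Changing one observation changes at most two counts, each by one. By Lemma 5(i) and (13), $T_{bulk}$ changes by at most $2R/D$. So $S_{bulk}$ is Lipschitz.

By (12), Lemma 2(a) and $\bar\rho^2\ge\ell\|p_0^-\|_1/n$,
$$\sum_i\frac{w_i^2\lambda_i^2}{s_i^2}\le\sum_i\Big(nq_i+\frac{q_i^2}{a_i^2}\Big)\le\frac{2R^2}\ell.\tag{14}$$

*Poissonization.* Let $T$ be the version of $T_{bulk}$ computed from the first $\tilde n$ terms of an infinite sample. Its counts are independent Poisson variables with means $\mu_i=np[E_i]/2$. The two statistics differ with probability at most
$$\mathbb P(\tilde n>n)\le2^{-n}e^{n/2}\le e^{-n/6}\le\eta^3.$$

*Expectation.* Let $\Gamma=\mathbb ET\ge0$ and $x_i=|\mu_i-\lambda_i|$. Under $H_0$ we have $\Gamma=0$. In general, Lemma 5(ii) and the definition of $w_i$ give
$$\Gamma\ge c_0\sum_i\Big(x_i\wedge\frac{x_i^2}{na_i}\Big)\ge c_0\sum_i(x_i-na_i)\ge c_0\Big(\sum_ix_i-R\Big).\tag{15}$$

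*Concentration.* For $|t|\le\ell/R$, we have $|t|w_i\le1$ by (13). Lemma 5(iii), (13) and (14) then yield
$$\log\mathbb Ee^{t(T-\Gamma)}\le2C_0t^2\,\frac R\ell\,(R+\Gamma).$$
At $|t|=\ell/(4C_0R)$, the right side equals $|t|(R+\Gamma)/2$. Let $C_1=\frac12+12C_0$. By Markov's inequality, for either sign,
$$\mathbb P\big(\pm(T-\Gamma)>\Gamma/2+C_1R\big)\le e^{-3\ell}=\eta^3.$$

*Conclusion.* Set $C'=C_1+4$. The following statements hold outside an event of probability at most $2\eta^3\le\eta/8$.

Under $H_0$, we have $T_{bulk}\le C_1R$, that is, $S_{bulk}\le-2D$.

Under the separation condition, $\sum_ix_i\ge C_bR/2$. For $C_b$ large enough, (15) gives $\Gamma\ge(4C_1+16)R$. Then $T_{bulk}\ge\Gamma/2-C_1R\ge(C_1+8)R$, that is, $S_{bulk}\ge2D$. $\square$

## Appendix D. Upper bound in the tail regime

**Proof of Proposition 3.** The Lipschitz property is clear, and $N_{tail}$ is binomial. Under $H_0$, its mean is at most $n\sum_ia_i\le R$. Hence $\mathbb Ee^{N_{tail}}\le e^{2R}$ and
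$$\mathbb P(N_{tail}>4R)\le e^{-2R}\le\eta^2.$$
Under the separation condition, its mean is at least $20R$. Hence $\mathbb Ee^{-N_{tail}}\le e^{-10R}$ and
$$\mathbb P(N_{tail}<8R)\le e^{-2R}\le\eta^2.$$
The result follows from $R\ge D$ and $\eta\le1/8$. $\square$

**Proof of Lemma 3.** The function $G$ is continuous, nondecreasing and piecewise smooth. For $s<0$ we have $G'(s)\le\varepsilon(G(s)+\kappa)$. The same holds for $s>0$, because $G'(s)=G'(-s)$ and $G(s)\ge G(-s)$.

Therefore $G(s)+\kappa\le e^\varepsilon(G(s')+\kappa)$ whenever $|s-s'|\le1$. By the definition of $\kappa$, this is $G(s)\le e^\varepsilon G(s')+\delta$. By symmetry, the same holds for $1-G$. So $G(S)$ satisfies (3) for each $\tilde n$, and averaging preserves (3).

Finally,
$$e^{2\varepsilon D}\ge1+\frac2{\eta+\kappa}\ge\frac{1/2+\kappa}{\eta/4+\kappa},$$
which gives $G(-2D)\le\eta/4$. $\square$

## Appendix E. Lower bounds

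### E.1 Two criteria

**Lemma 6.** *Let $\bar{\mathbb P}$ be a finite mixture of laws $p^{\otimes n}$, with $p\in\mathcal P$ and $\|p-p_0\|_1\ge\rho$. Let $\mathbb P_0=p_0^{\otimes n}$. Then $\rho^*\ge\rho$ if either of the following holds:*

*(S) $\bar{\mathbb P}\ll\mathbb P_0$ and $\mathbb E_0(d\bar{\mathbb P}/d\mathbb P_0)^2\le e^{\ell/2}$;*

*(C) some coupling of $X\sim\mathbb P_0$ and $Y\sim\bar{\mathbb P}$ has $\mathbb E\,d_H(X,Y)\le D/16$.*

*Proof.* Suppose that a private test $\psi$ has risk at most $\eta$ at separation $\rho$.

Under (S), the Cauchy–Schwarz inequality gives
$$(1-\eta)^2\le(\bar{\mathbb E}\psi)^2\le e^{\ell/2}\,\mathbb E_0\psi\le\sqrt\eta.$$
This is false for $\eta\le1/8$.

Under (C), the nonnegative variable $\psi(X)+1-\psi(Y)$ has mean at most $\eta$, so it exceeds $2\eta$ with probability at most $1/2$. Also, $d_H(X,Y)\ge D/4$ with probability at most $1/4$. There are therefore $x,y$ with
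$$d_H(x,y)<D/4,\qquad\psi(x)\le2\eta,\qquad\psi(y)\ge1-2\eta.$$
By (3), changing one observation multiplies $\psi+\kappa$ by at most $e^\varepsilon$. Hence
$$\varepsilon\,d_H(x,y)\ge\log\Big(1+\frac{1-4\eta}{2\eta+\kappa}\Big)\ge\log\Big(1+\frac1{4(\eta+\kappa)}\Big)\ge\frac{\varepsilon D}4,$$
where the last step uses concavity. This is a contradiction. $\square$

### E.2 The prior

**Lemma 7.** *Suppose $p_0^-\ne0$ and let $A$ be a profile. There are finitely many functions $\phi_i$, with disjoint supports and zero integrals, such that $p_0+\sum_it_i\phi_i\in\mathcal P$ for all $t_i\in[-1,1]$. Moreover, for some numbers $y_i>0$ and $0<a_i\le q_i$,*
$$\|\phi_i\|_1\asymp a_i,\qquad\int\frac{\phi_i^2}{p_0}\lesssim\frac{a_i^2}{q_i},\qquad\sum_ia_i\asymp\int A(p_0^-),$$
*and $a_i^{j+1}/q_i^j\asymp L^{-\gamma}A(y_i)^{j+1+\gamma}y_i^{-j}$ for $j=0,1,2$.*

*Proof.* It suffices to build a countable family and keep finitely many terms that carry half of $\sum_ia_i$.

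*Multinomial model.* For each $i$ with $2i\in\Omega$ and $p_0(2i)>0$, set
$$y_i=q_i=p_0(2i),\qquad a_i=A(q_i),\qquad\phi_i=a_i\big(\mathbf 1_{\{2i\}}-\mathbf 1_{\{2i-1\}}\big).$$
Since $p_0$ is sorted, $\sum_ia_i$ lies between $\frac12\int A(p_0^-)$ and $\int A(p_0^-)$. The other claims are immediate.

*Hölder model.* Take the cubes of Lemma 4, with their numbers $y_Q,a_Q,q_Q$. Fix a nonzero smooth function $\phi$ with zero integral and compact support in $(0,1)^d$. It belongs to $H(\alpha,C)$ for some constant $C$. Let $x_Q$ be the lower corner of the subcube given by Lemma 4(ii), and set
$$\phi_Q(x)=cLh_Q^\alpha\,\phi\big(K(x-x_Q)/h_Q\big).$$

For a small enough constant $c$, we have $\phi_Q\in H(\alpha,L/2)$, and $|\phi_Q|\le y_Q/2\le p_0$ on its support. For given $x,y$, the remainder $\phi_Q(y)-P_x\phi_Q(y)$ vanishes unless $Q$ contains $x$ or $y$. So every finite sum $\sum t_Q\phi_Q$ lies in $H(\alpha,L)$, and $p_0+\sum t_Q\phi_Q\in\mathcal P$. The estimates follow from Lemma 4. $\square$

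Let $\tau\in(0,1]$ and let $\xi_i$ be independent uniform signs. Set
$$p_\xi=p_0+\tau\sum_i\xi_i\phi_i,\qquad\bar{\mathbb P}=\mathbb E_\xi\,p_\xi^{\otimes n},\qquad b_i=\tau\|\phi_i\|_1,\qquad\chi_i=\tau^2\int\frac{\phi_i^2}{p_0}.$$

**Lemma 8.** *We have $\mathbb E_0(d\bar{\mathbb P}/d\mathbb P_0)^2\le\exp\big(\frac{n^2}2\sum_i\chi_i^2\big)$. There is also a coupling of $X\sim\mathbb P_0$ and $Y\sim\bar{\mathbb P}$ with*
$$\mathbb E\,d_H(X,Y)\le n\sum_ib_i\big(nb_i\wedge\sqrt{n\chi_i}\big).$$

*Proof.* The first bound is Ingster's classical computation. With $\xi'$ an independent copy of $\xi$, the second moment equals
$$\mathbb E\Big(1+\sum_i\xi_i\xi_i'\chi_i\Big)^n\le\prod_i\cosh(n\chi_i)\le\exp\Big(\frac{n^2}2\sum_i\chi_i^2\Big).$$
The first inequality uses that the base, which equals $\int p_\xi p_{\xi'}/p_0$, is nonnegative.

Under $\bar{\mathbb P}$, the conditional density of $Y_{k+1}$ given $Y_1,\dots,Y_k$ is
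$$p_0+\tau\sum_i\hat\xi_{i,k}\phi_i,\qquad\text{where }\hat\xi_{i,k}=\mathbb E[\xi_i\mid Y_1,\dots,Y_k].$$
Given the first $k$ pairs, draw $(X_{k+1},Y_{k+1})$ from a maximal coupling of $p_0$ and this density. Then $X\sim\mathbb P_0$ and $Y\sim\bar{\mathbb P}$. Since the supports are disjoint,
$$\mathbb P(X_{k+1}\ne Y_{k+1})=\frac12\sum_ib_i\,\mathbb E|\hat\xi_{i,k}|.$$

By Jensen's inequality, $\mathbb E|\hat\xi_{i,k}|$ can only increase if we also condition on the remaining observations and on the other signs. For fixed values of those signs, the resulting expectation is the total variation distance between $p_+^{\otimes n}$ and $p_-^{\otimes n}$, where $p_\pm$ denotes $p_\xi$ with $\xi_i=\pm1$.

The total variation distance between $p_+$ and $p_-$ is $b_i$. Moreover,
$$\int(\sqrt{p_+}-\sqrt{p_-})^2\le\int\frac{(p_+-p_-)^2}{p_++p_-}=2\chi_i.$$
Both quantities are subadditive over products, and total variation is at most the Hellinger distance. Thus $\mathbb E|\hat\xi_{i,k}|\le nb_i\wedge\sqrt{2n\chi_i}$. Sum over $k=0,\dots,n-1$. $\square$

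### E.3 Proof of Proposition 2

We may assume $p_0^-\ne0$. Apply Lemma 7 with $A=A_j$. By (7), $\sum_ia_i\asymp\rho_j$ and $a_i^{j+1}/q_i^j\lesssim m(u_j)$. Every $p_\xi$ is at distance $\sum_ib_i\asymp\tau\rho_j$ from $p_0$. By (5),
$$\begin{aligned}
j=2:\qquad&n^2\sum_i\chi_i^2\lesssim\tau^4n^2\sum_ia_i\,\frac{a_i^3}{q_i^2}\lesssim\tau^4n^2m(u_2)\rho_2=\tau^4\ell,\\
j=1:\qquad&n^{3/2}\sum_ib_i\sqrt{\chi_i}\lesssim\tau^2n^{3/2}\sum_ia_i\sqrt{\frac{a_i^2}{q_i}}\lesssim\tau^2n^{3/2}\sqrt{m(u_1)}\,\rho_1=\tau^2D,\\
j=0:\qquad&n^2\sum_ib_i^2\lesssim\tau^2n^2\sum_ia_i^2\lesssim\tau^2n^2m(u_0)\rho_0=\tau^2D.
\end{aligned}$$
Take $\tau$ to be a small enough constant. By Lemma 8, condition (S) holds for $j=2$ and condition (C) holds for $j=0,1$. Lemma 6 gives $\rho^*\gtrsim\rho_j$, and Lemma 1 gives the last claim. $\square$

### E.4 Proof of Proposition 4

Choose $p_1\in\mathcal P$ with $\|p_1-p_0\|_1\ge1$. In the multinomial model, take the point mass at $2$. In the Hölder model, take a distant translate of $p_0$. For $\theta\in(0,1]$, the density $p=(1-\theta)p_0+\theta p_1$ belongs to $\mathcal P$ and satisfies $\|p-p_0\|_1\ge\theta$.

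Coupling coordinate by coordinate gives $\mathbb E\,d_H\le n\theta$. So (C) holds for $\theta=1\wedge\frac D{16n}$, and $\rho^*\gtrsim1\wedge D/n$.

Since $p^{\otimes n}\ge(1-\theta)^np_0^{\otimes n}$, every test has risk at least $(1-\theta)^n$. For $\theta=\frac14(1\wedge\ell/n)$, this is at least $e^{-\ell/2}>\eta$. So $\rho^*\gtrsim1\wedge\ell/n$.

It remains to treat $\sqrt{\ell v/n}$, where $v=\|p_0^-\|_1$. If $v\le\ell/n$, this term is at most $\ell/n$ and we are done. Otherwise, apply Lemma 7 with $A(y)=y$, and take the single alternative $p=p_0+\tau\sum_i\phi_i$ with $\tau=c\sqrt{\ell/(nv)}$. Its second moment is
$$\Big(1+\sum_i\chi_i\Big)^n\le e^{Cn\tau^2v}\le e^{\ell/2}$$
for a small enough constant $c$. By (S), $\rho^*\gtrsim\tau v\asymp\sqrt{\ell v/n}$. $\square$

## Appendix F. Proofs of corollaries and examples

**Corollary 1.** Reject when $S>0$. The adversary can move $S$ by at most $D$, while Propositions 1 and 3 provide a margin of $2D$. This proves the upper bound.

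The lower bounds use privacy only in case (C) of Lemma 6. Given such a coupling, let the adversary under $H_0$ draw $Y$ conditionally on $X$, and substitute it whenever $d_H(X,Y)\le D$. This happens with probability at least $15/16$. Under the alternative, let the adversary do nothing. Every test then has risk at least $15/16$.

**Corollary 2.** Build the statistic $S^{(k)}$ for the class $(\alpha_k,L_k)$ with error level $\eta/M$ and the original $D$, using the same $\tilde n$ for all $k$. Then $S=\max_kS^{(k)}$ is Lipschitz. By a union bound, $\mathbb P_{p_0}(S>-2D)\le\eta/4$. Under the $k$-th alternative, $S\ge S^{(k)}\ge2D$ with probability at least $1-\eta/8$. Apply Lemma 3.

**Examples.** In Example 1, the set $\mathcal B(u)$ is either empty or $\{2,\dots,k\}$. In the first case $\rho_{tail}(u)\ge1/2$. In the second, $\rho_{tail}(u)=0$ and $I_j(u)\asymp k^{1-r_j}$. It remains to solve (6) for $n$.

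For the other examples, note that $\rho_j=\max_u\big(M_j(u)\wedge\beta_j(m(u))\big)$. It therefore suffices to know $M_j$ up to constants. For $u\ge1$ we have $M_j(u)\asymp1$. For $u\le1$, direct integration gives:

- compact support: $M_j(u)\asymp u^{1-r_j}$;
- Gaussian null: $M_j(u)\asymp u^{1-r_j}$ for $j=1,2$, and $M_0(u)\asymp u\log^{d/2}(e/u)$;
- polynomial tails: $M_j(u)\asymp u^{\zeta_j}$.

Solving (5) gives the stated rates.

## References

[1] J. Acharya, Z. Sun, H. Zhang. Differentially private testing of identity and closeness of discrete distributions. *NeurIPS*, 2018.

[2] M. Aliakbarpour, I. Diakonikolas, R. Rubinfeld. Differentially private identity and equivalence testing of discrete distributions. *ICML*, 2018.

[3] E. Arias-Castro, B. Pelletier, V. Saligrama. Remember the curse of dimensionality: the case of goodness-of-fit testing in arbitrary dimension. *J. Nonparametr. Stat.*, 2018.

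[4] H. Asi, J. Ullman, L. Zakynthinou. From robustness to privacy and back. *ICML*, 2023.

[5] J. Awan, A. Slavković. Differentially private uniformly most powerful tests for binomial data. *NeurIPS*, 2018.

[6] S. Balakrishnan, L. Wasserman. Hypothesis testing for densities and high-dimensional multinomials: sharp local minimax rates. *Ann. Statist.* 47, 2019.

[7] T. Berrett, C. Butucea. Locally private non-asymptotic testing of discrete distributions is faster using interactive mechanisms. *NeurIPS*, 2020.

[8] B. Cai, C. Daskalakis, G. Kamath. Priv'IT: private and sample efficient identity testing. *ICML*, 2017.

[9] C. Canonne, A. Jain, G. Kamath, J. Li. The price of tolerance in distribution testing. *COLT*, 2022.

[10] C. Canonne, G. Kamath, A. McMillan, A. Smith, J. Ullman. The structure of optimal private tests for simple hypotheses. *STOC*, 2019.

[11] J. Chhor, A. Carpentier. Local goodness-of-fit testing for Hölder-continuous densities: minimax rates. arXiv preprint, 2021.

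[12] J. Chhor, A. Carpentier. Sharp local minimax rates for goodness-of-fit testing in multivariate binomial and Poisson families and in multinomials. *Math. Stat. Learn.*, 2022.

[13] I. Diakonikolas, T. Gouleakis, J. Peebles, E. Price. Sample-optimal identity testing with high probability. *ICALP*, 2018.

[14] A. Dubois, T. Berrett, C. Butucea. Goodness-of-fit testing for Hölder continuous densities under local differential privacy. arXiv preprint, 2021.

[15] C. Dwork, J. Lei. Differential privacy and robust statistics. *STOC*, 2009.

[16] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. *TCC*, 2006.

[17] Q. Geng, W. Ding, R. Guo, S. Kumar. Tight analysis of privacy and utility tradeoff in approximate differential privacy. *AISTATS*, 2020.

[18] I. Kim. Sharp minimax rates for smooth two-sample testing under central differential privacy. arXiv:2607.23974, 2026.

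[19] B. Lee, I. Kim, C. Park. Minimax Wasserstein testing under differential privacy. arXiv:2610.14432, 2026.

[20] K. Marton. A simple proof of the blowing-up lemma. *IEEE Trans. Inform. Theory* 32, 1986.

[21] G. Valiant, P. Valiant. An automatic inequality prover and instance optimal identity testing. *SIAM J. Comput.* 46, 2017.
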